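\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\def\BB{\mathcal{B}}
\def\GG{\mathcal{G}}
\def\QQ{\mathcal{Q}}
\def\N{\mathbb{N}}
\def\Prob{\mathbb{P}}
\DeclareMathOperator\ex{ex}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tur\'an theorems for bordered cycles and ordered hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We resolve two Tur\'an problems for ordered structures. First, for every $k \ge 2$, we prove that an ordered graph on $n$ vertices with no \emph{bordered} cycle of length $2k$ has $O(n^{1+1/k})$ edges. This ordered strengthening of the Bondy--Simonovits theorem was conjectured by Gy\H{o}ri, Kor\'andi, Methuku, Tomon, Tompkins and Vizer, and it is sharp for every $k$. Second, for every $r \ge 3$, we prove that each ordered $r$-uniform tight tree of interval chromatic number $r$ has extremal number at most $n^{r-1}2^{O(\sqrt{\log n})}$, which is best possible in general. This gives, for trees, the exponent conjectured by F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete.
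\end{abstract}

\maketitle

\section{Introduction}
The even cycle theorem of Bondy and Simonovits~\cite{bs} says that a graph on $n$ vertices with no cycle of length $2k$ has $O(n^{1+1/k})$ edges. If the vertices of the graph are linearly ordered, then one may ask for more, namely a cycle whose vertices are arranged in a prescribed way. Questions of this kind were first studied systematically by F\"uredi and Hajnal~\cite{fh} and by Pach and Tardos~\cite{pt}. Given an ordered graph or hypergraph $F$, or a family of these, we write $\ex_<(n,F)$ for the largest number of edges on $n$ ordered vertices that contain no order-preserving copy of $F$.

Consider an ordered cycle on vertices $x_1 < \dots < x_k < y_1 < \dots < y_k$ in which each edge joins some $x_i$ to some $y_j$. It is called \emph{bordered} if both $x_1y_k$ and $x_ky_1$ are edges, and we write $\BB_{2k}$ for the family of bordered cycles of length $2k$. Following work of Timmons~\cite{tim}, Gy\H{o}ri, Kor\'andi, Methuku, Tomon, Tompkins and Vizer~\cite{six} showed that forbidding the bordered cycles of \emph{all} lengths up to $2k$ gives an extremal number of order $n^{1+1/k}$. They conjectured that the single length $2k$ is enough, and proved this when $k=3$. To our knowledge, the conjecture has remained open for every $k \ge 4$. Our main result confirms it.

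\begin{theorem}\label{cyclethm}
For every fixed integer $k \ge 2$, we have
\[\ex_<(n,\BB_{2k}) = \Theta\bigl(n^{1+1/k}\bigr).\]
\end{theorem}

The lower bound is from~\cite{six}, and the upper bound is our contribution. Ordering the vertices of a graph arbitrarily shows that the upper bound contains the Bondy--Simonovits theorem.

Our second problem concerns trees. An $r$-uniform hypergraph is a \emph{tight tree} if it can be grown from one edge by repeatedly adding an edge that consists of a new vertex and $r-1$ vertices of an existing edge. An ordered $r$-uniform hypergraph has \emph{interval chromatic number $r$} if its vertices split into $r$ intervals, its \emph{classes}, each of which meets every edge.

Pach and Tardos~\cite{pt} conjectured that ordered forests of interval chromatic number two have extremal number at most $n(\log n)^{O(1)}$. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{five} proposed the corresponding bound $n^{r-1}(\log n)^{O(1)}$ for $r$-uniform forests. Pettie and Tardos~\cite{pet} refuted the polylogarithmic factor by finding graph forests with extremal number at least $n2^{\Omega(\sqrt{\log n})}$, which left the question of whether the exponent is correct. Gishboliner and Li~\cite{gl} recently answered this affirmatively for graphs. We do so for tight trees of every higher uniformity.

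\begin{theorem}\label{treethm}
Let $r \ge 3$, and let $T$ be an ordered $r$-uniform tight tree of interval chromatic number $r$. There is a $C = C(T) > 0$ such that, for all $n \ge 2$,
\[\ex_<(n,T) \le n^{r-1}2^{C\sqrt{\log n}}.\]
\end{theorem}

The construction of Pettie and Tardos shows that the form of the error term cannot be improved. We shall also see that, in contrast to the situation for graphs, the theorem becomes false if tight trees are replaced by arbitrary subgraphs of tight trees.

Our approach comes from the work of Gir\~ao and Narayanan~\cite{gn} on unavoidable tournaments. They pass to a pair of intervals in which a suitably normalised edge density is maximal, cut these intervals at medians, and use the maximality to find edges that interlace. For Theorem~\ref{cyclethm}, we use such a maximality argument at two different scales to make the first edges of certain paths interlace. For Theorem~\ref{treethm}, we cut at quantiles in all $r$ directions at once, and an entropy estimate takes the place of the density increment.

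Section~\ref{prelim} contains our notation and some lemmas. Theorems~\ref{cyclethm} and~\ref{treethm} are proved in Sections~\ref{sec:cycles} and~\ref{sec:trees}, each after the matching construction. Section~\ref{sec:excep} describes the exceptional forests, and Section~\ref{conc} lists some questions that remain.

\section{Preliminaries}\label{prelim}
A \emph{bigraph} is a bipartite graph with a linear order on each of its two classes; vertices in different classes are never compared. We write $I<J$ when every vertex of $I$ is smaller than every vertex of $J$. A cycle in a bigraph is \emph{cornered} if its least vertices in the two classes are adjacent on the cycle, and so are its greatest vertices in the two classes. Two intervals $X<Y$ of an ordered graph define a bigraph, and once the order of $X$ is reversed, its cornered cycles are exactly the bordered cycles between $X$ and $Y$.

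A \emph{zigzag} of length $j$ in a bigraph is a path $v_0v_1\dots v_j$, read in this direction, such that $v_i < v_{i+2}$ for $0 \le i \le j-2$. Each vertex of a zigzag is therefore at least $v_0$ or at least $v_1$, according to its class, and similarly at most $v_{j-1}$ or at most $v_j$. The next two facts are essentially from~\cite{six}, and we include their short proofs.

\begin{proposition}\label{count}
For all $k,t \in \N$, a bigraph with at most $n$ vertices and at least $2ktn$ edges has at least $nt^k$ zigzags of length $k$.
\end{proposition}
\begin{proof}
Let $G_1$ be the bigraph. Obtain $G_{i+1}$ from $G_i$ by deleting, for every vertex, the edges to its $t$ greatest neighbours in $G_i$, or all its edges if it has fewer neighbours. Then $G_k$ has at least $tn$ edges. If $uv$ is an edge of $G_{i+1}$, then $v$ has $t$ neighbours greater than $u$ in $G_i$. Hence each edge of $G_k$ is the first edge of at least $t^{k-1}$ zigzags of length $k$.
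\end{proof}

\begin{proposition}\label{square}
A bigraph $G$ with no cornered cycle of length $2k$ has a subgraph with at least $e(G)/k$ edges and no cycle of length four.
\end{proposition}
\begin{proof}
For edges $xy$ and $x'y'$, write $xy \to x'y'$ if $x<x'$, $y<y'$, and both $xy'$ and $x'y$ are edges. A chain $x_1y_1 \to \dots \to x_ky_k$ would give a cornered cycle of length $2k$, made of the paths $x_1y_2x_3\dots$ and $y_1x_2y_3\dots$ and the edges $x_1y_1$ and $x_ky_k$. Label each edge by the number of terms in the longest chain ending with it. Fewer than $k$ labels occur, and the edges with a given label contain no cycle of length four.
\end{proof}

The following lemma is our version of the maximal density argument of~\cite{gn}. The part that bounds the degrees goes back to Erd\H{o}s and Simonovits~\cite{es}. For fixed $k \ge 2$ and $0<\eta<1$, put
\[\beta = 36^{-k}/4 \quad\text{and}\quad L(\eta) = \bigl\lceil (256/\eta^2)^k \bigr\rceil.\]
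It is important that $\beta$ does not depend on $\eta$.

\begin{lemma}\label{spread}
Let $0 < \eta_0,\eta_1 < 1$ and $K \ge \max\{L(\eta_0),L(\eta_1)\}$, and let $G_0$ be a non-empty bigraph with $e(G_0) \ge Kv(G_0)^{1+1/k}$. Then there are $n \in \N$, $\Delta \ge Kn^{1/k}$ and a subgraph $G \subset G_0$ such that
\begin{enumerate}
\item $G$ has at most $n$ vertices, at least $\beta n\Delta$ edges, and maximum degree at most $\Delta$, and
\item for each $i \in \{0,1\}$, each class of $G$ can be split into at most $L(\eta_i)$ intervals so that no vertex has more than $\eta_i\Delta$ neighbours in any one interval.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a non-empty subgraph $G' \subset G_0$ maximising $e(G')/v(G')^{1+1/k}$, and let it have $n$ vertices and $e$ edges. Since $Kn^{1+1/k} \le e \le n^2$, we have $n \ge K$. By maximality, for every $\sigma>0$,
\begin{equation}\label{small}
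\text{any set of at most $\sigma n$ vertices spans at most $\sigma^{1+1/k}e$ edges of $G'$.}
\end{equation}

Put $\eps = 36^{-k}$ and $\Delta = 2e/(\eps n) \ge Kn^{1/k}$. The set $S$ of vertices of degree greater than $\Delta$ has size at most $\eps n$. Partition the vertices into $1/\eps$ sets of size at most $2\eps n$, and apply~\eqref{small} to the union of $S$ with each of them. This shows that at most $\eps^{-1}(3\eps)^{1+1/k}e \le e/4$ edges meet $S$. Delete these edges.

Next, let $\eta \in \{\eta_0,\eta_1\}$ and $L = L(\eta)$, and split each class into at most $L$ intervals of size at most $2n/L$. For such an interval $J$, let $U_J$ be the set of vertices with more than $\eta\Delta$ neighbours in $J$. All degrees are now at most $\Delta$, so $|U_J| \le |J|/\eta$ and $|J \cup U_J| \le 4n/(\eta L)$. By~\eqref{small}, the number of edges between $J$ and $U_J$, summed over all $J$, is at most
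\[2L\left(\frac{4}{\eta L}\right)^{1+1/k}e \le 32\eta^{-2}L^{-1/k}e \le \frac{e}{8}.\]
Deleting these edges for both values of $\eta$ leaves at least $e/2 = \beta n\Delta$ edges.
\end{proof}

Logarithms are to the base two, and $H(\cdot)$ denotes Shannon entropy. Implied constants may depend on the forbidden configuration, but on nothing else.

\section{Cycles}\label{sec:cycles}
We first recall why the bound in Theorem~\ref{cyclethm} is attained; this construction is from~\cite{tim,six}.

\begin{proposition}\label{cycletight}
For every $k \ge 2$, we have $\ex_<(n,\BB_{2k}) = \Omega(n^{1+1/k})$.
\end{proposition}
\begin{proof}
Bose and Chowla~\cite{bc} constructed sets $A \subset [N]$ of size $\Omega(N^{1/k})$ in which distinct multisets of $k$ elements have distinct sums. Take two copies of $\{-N,\dots,N\}$, and join $x$ in the first to $y$ in the second by an edge labelled $x+y$ whenever $x+y \in A$. This bigraph has at least $N|A|$ edges. The two perfect matchings of a cycle of length $2k$ have the same sum of labels, so every label on the cycle occurs at least twice. In a cornered cycle, however, the smallest label occurs only once.
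\end{proof}

For the upper bound, we classify zigzags as light or heavy, following the method of admissible paths used for unordered subdivisions by Conlon, Janzer and Lee~\cite{cjl}. Heavy zigzags can be joined up into a cycle of length exactly $2k$. The difficulty is to control the four extreme vertices of this cycle.

\begin{proof}[Proof of Theorem~\ref{cyclethm}]
We shall find a $K = K(k)$ such that every non-empty bigraph $G_0$ with $e(G_0) \ge kKv(G_0)^{1+1/k}$ has a cornered cycle of length $2k$. Splitting an ordered graph into two halves then gives
\[\ex_<(2n,\BB_{2k}) \le 2\ex_<(n,\BB_{2k}) + kK(2n)^{1+1/k},\]
and the theorem follows from this recursion and Proposition~\ref{cycletight}.

We choose our constants in the order
\[c = \left(\frac{\beta}{4k}\right)^k, \quad \gamma = \frac{c}{4k^2}, \quad \delta = \left(\frac{\gamma}{4}\right)^{k+1},\]
\[\eta_0 = \frac{\delta}{4}, \quad L_0 = L(\eta_0), \quad \eta_1 = \frac{\delta}{4L_0}, \quad L_1 = L(\eta_1).\]
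Set $N_1 = 1$, and for $2 \le j \le k$, set $R_j = 3k^2N_{j-1}^2$ and $N_j = 4L_1R_j$. Finally, let $K$ be sufficiently large in terms of all of these.

Suppose that $G_0$ has no cornered cycle of length $2k$. Applying Proposition~\ref{square} and then Lemma~\ref{spread}, we obtain $n$, $\Delta \ge Kn^{1/k}$ and a bigraph $G$ as in that lemma with no cycle of length four. We call the intervals associated with $\eta_0$ \emph{coarse}, and those associated with $\eta_1$ \emph{fine}. By Proposition~\ref{count} with $t = \lfloor \beta\Delta/(2k) \rfloor$, there are at least $cn\Delta^k$ zigzags of length $k$ in $G$.

Declare every zigzag of length one to be \emph{light}. For $2 \le j \le k$, a zigzag $v_0\dots v_j$ is \emph{admissible} if all its shorter subpaths of positive length are light. We sort the admissible zigzags of length $j$ into \emph{bundles} according to $v_0$, $v_j$ and the fine interval containing $v_1$. An admissible zigzag is \emph{light} if its bundle has at most $4R_j$ members, and \emph{heavy} otherwise. In particular, at most $N_j$ light zigzags of length $j$ have given first and last vertices.

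List each bundle of heavy zigzags of length $j$ in non-decreasing order of penultimate vertex. A member is \emph{central} if it is among neither the first $R_j$ nor the last $R_j$ in its list. At least half of the heavy zigzags of each length are central.

\begin{claim}\label{many}
For some $3 \le j \le k$, there are at least $\gamma n\Delta^j$ central zigzags of length $j$.
\end{claim}
\begin{proof}
The number of light zigzags of length $k$ is at most $N_kn^2 \le N_kK^{-k}n\Delta^k \le cn\Delta^k/2$. In any other zigzag of length $k$, a shortest subpath of positive length that is not light is heavy. A zigzag of length $j$ lies in at most $k\Delta^{k-j}$ zigzags of length $k$, so for some $2 \le j \le k$, at least $cn\Delta^j/(2k^2)$ zigzags of length $j$ are heavy. We cannot have $j=2$, because $G$ has no cycle of length four.
\end{proof}

When $k=2$, this is already a contradiction. Otherwise, fix such a $j$. Our next claim allows us to reroute a central zigzag while moving its penultimate vertex in whichever direction we wish.

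\begin{claim}\label{reroute}
Let $v_0\dots v_j$ be central, and let $S$ be a set of at most $2k$ vertices. Among the members of its bundle with no internal vertex in $S$, there is one whose penultimate vertex is smaller than $v_{j-1}$, and one whose penultimate vertex is greater than $v_{j-1}$.
\end{claim}
\begin{proof}
A member of the bundle with a given vertex in a given internal position consists of two light zigzags with given ends, so there are at most $N_{j-1}^2$ such members. Hence at most $(2k+1)(k-1)N_{j-1}^2 < R_j$ members have an internal vertex in $S \cup \{v_{j-1}\}$. One of the first $R_j$ members, and one of the last $R_j$, must therefore have no such internal vertex.
\end{proof}

Write $k = mj+i$ with $m \ge 1$ and $0 \le i < j$, and put $p = \max\{i,2\}$, so that $2 \le p \le j-1$. We regard a zigzag $v_0\dots v_j$ as the concatenation $QMb$ of its \emph{leg} $Q = v_0\dots v_p$, its \emph{middle} $M = v_p\dots v_{j-1}$, which may be a single vertex, and its last vertex $b = v_j$.

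\begin{claim}\label{broom}
There are a middle $M$, a set $B$ of $k$ vertices and a family $\QQ$ of at least $\delta\Delta^p$ legs such that $QMb$ is central for all $Q \in \QQ$ and $b \in B$.
\end{claim}
\begin{proof}
There are at most $n\Delta^{j-1-p}$ possible middles, so some $M$ is the middle of at least $\gamma\Delta^{p+1}$ central zigzags. It can be preceded by at most $\Delta^p$ legs and followed by at most $\Delta$ vertices. Consequently, for at least $\gamma\Delta^p/2$ legs $Q$, there are at least $\gamma\Delta/2$ vertices $b$ with $QMb$ central. Let $B$ be a uniformly random set of $k$ neighbours of the last vertex of $M$. Each of these legs is compatible with all of $B$ with probability at least $(\gamma/2-k/\Delta)^k \ge (\gamma/4)^k$, and the claim follows by averaging.
\end{proof}

Let $w$ and $u$ be the first and last vertices of $M$. All the legs in $\QQ$ end at $w$, so they all start in the same class. The \emph{position} of a leg $v_0\dots v_p$ is the pair $(I,J)$, where $I$ is the coarse interval containing $v_0$ and $J$ is the fine interval containing $v_1$. Call a position \emph{popular} if at least $\delta\Delta^p/(4L_0L_1)$ legs in $\QQ$ have it. We now use our two scales to find interlacing edges.

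\begin{claim}\label{interlace}
There are popular positions $(I,J)$ and $(I',J')$ with $I<I'$ and $J<J'$.
\end{claim}
\begin{proof}
Say that a popular position $(I,J)$ is of the first kind if no $(I,J^-)$ with $J^-<J$ is popular, and of the second kind if no $(I^+,J)$ with $I^+>I$ is popular. If some popular position is of neither kind, then $(I,J^-)$ and $(I^+,J)$ are as required. Suppose that there is no such position, and count the legs by building them backwards from $w$.

Positions of the first kind involve at most $L_0$ fine intervals. Since $p \ge 2$, the vertex $v_1$ is chosen among the neighbours of $v_2$, so these positions account for at most $L_0\eta_1\Delta^p$ legs. For positions of the second kind, $v_1$ determines the coarse interval containing $v_0$, so these account for at most $\eta_0\Delta^p$ legs. At most $\delta\Delta^p/4$ legs have a position that is not popular. Thus $|\QQ| \le 3\delta\Delta^p/4$, which is false.
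\end{proof}

Every subpath of a leg in $\QQ$ of positive length is light, so each vertex other than $w$ lies on at most $kN_k\Delta^{p-1}$ of these legs. As $\Delta \ge K$ is large, we may greedily choose $Q_0,\dots,Q_m \in \QQ$, pairwise disjoint apart from $w$, so that $Q_0$ has position $(I,J)$ and $Q_1,\dots,Q_m$ have position $(I',J')$. Let $a_h$ be the first vertex of $Q_h$, and pick distinct $b_0,\dots,b_m \in B$. Since each $Q_hMb_g$ is a path, no $b_g$ lies on any $Q_h$, and $u$ is different from every $a_h$ and every $b_g$.

We now lay out a cycle, in a manner depending on $i$.
\begin{enumerate}
\item If $i=0$, take the closed sequence $a_0,b_0,a_1,\dots,a_{m-1},b_{m-1},a_0$.
\item If $i=1$, take the sequence $b_0,a_0,b_1,\dots,a_{m-1},b_m$, and join its ends by the path $b_mub_0$.
\item If $i \ge 2$, take the sequence $a_0,b_0,a_1,\dots,b_{m-1},a_m$, and join its ends by the path $Q_m \cup Q_0$.
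\end{enumerate}
In each case, the sequence has $2m$ consecutive pairs, and $2i$ further edges close it up. Let $b^*$ be the greatest $b_g$ in the sequence.

Go through the consecutive pairs $\{a_h,b_g\}$ in turn. Using Claim~\ref{reroute}, join each by a member of the bundle of $Q_hMb_g$ whose interior avoids the sequence, the closing path and all the earlier choices. We call these zigzags \emph{links}. We choose the penultimate vertex of the link to be greater than $u$ if $b_g = b^*$, and smaller than $u$ otherwise. The result is a cycle of length $2mj+2i = 2k$, and it remains to check that it is cornered.

Consider the least vertices first. The links and legs on the cycle that start at $a_0$ have their first two vertices in $I$ and $J$. All the others have their first two vertices in $I'$ and $J'$. These zigzags cover the cycle, except for $u$ when $i=1$, and $u$ lies on the zigzag $Q_1Mb_0$, which also starts in $I'$ and $J'$. Since $I<I'$ and $J<J'$, the least vertex of the cycle in one class is $a_0$, and the least in the other class is a neighbour of $a_0$ on the cycle.

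Now consider the greatest vertices. Every vertex of the cycle lies either on a link or on one of the zigzags $Q_hMb^*$. Hence $b^*$ is the greatest vertex of the cycle in its class. In the other class, every vertex is at most $u$ unless it lies on a link ending at $b^*$. There is at least one such link, and its penultimate vertex exceeds $u$. The greatest vertex in this class is therefore the penultimate vertex of a link ending at $b^*$, so it is adjacent to $b^*$ on the cycle.

We have found a cornered cycle of length $2k$ in $G_0$, and this contradiction proves the theorem.
\end{proof}

\section{Trees}\label{sec:trees}
We again begin with the lower bound.

\begin{proposition}\label{treetight}
For every $r \ge 3$, some ordered $r$-uniform tight tree $T$ of interval chromatic number $r$ satisfies $\ex_<(n,T) \ge n^{r-1}2^{\Omega(\sqrt{\log n})}$.
\end{proposition}
\begin{proof}
Pettie and Tardos~\cite{pet} found an acyclic bigraph $F$, and bigraphs $G$ with classes of size $N$ and $N2^{\Omega(\sqrt{\log N})}$ edges, such that no copy of $F$ in $G$ respects the classes and their orders. Adding edges to $F$, we may assume that it is a tree. Form $T$ by adding the same $r-2$ new vertices, placed last, to every edge of $F$. Now take intervals $V_1<\dots<V_r$ of size $N$, put $G$ between $V_1$ and $V_2$, and extend each edge of $G$ by each element of $V_3 \times\dots\times V_r$. A copy of $T$ in this hypergraph would yield a copy of $F$ in $G$.
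\end{proof}

To prove the upper bound, we cut each axis-parallel line through a random edge into equal parts, at a random scale. The cuts in one direction turn out to carry so little information that they barely disturb those in the other directions.

\begin{proof}[Proof of Theorem~\ref{treethm}]
Let $T$ have $t$ edges, so that each of its classes has at most $t$ vertices, and put $B = 2t+1$. Let $\eps>0$ be small in terms of $r$ and $t$, and let $C_1$ be large in terms of $r$, $t$ and $\eps$. We may assume that $n = 2^h$, and we set $m = \lceil C_1\sqrt h\rceil$.

We shall show that if $N \le n$, then every $E \subset [N]^r$ with
\begin{equation}\label{dense}
|E| \ge B^{m+1}N^{r-1}/\eps
\end{equation}
contains a copy of $T$ in which the $a$-th class is embedded, in order, in the $a$-th coordinate for each $a \in [r]$.

To see that this suffices, consider an ordered $r$-uniform hypergraph on $[n]$ with no copy of $T$. For each edge, take the largest power $N$ of two for which its vertices lie in $r$ distinct dyadic intervals of length $N$. Two of these intervals are the halves of one dyadic interval, so for a given $N$, at most $(n/N)^{r-1}$ sets of intervals arise. Each carries fewer than $B^{m+1}N^{r-1}/\eps$ such edges. The total number of edges is thus at most $hB^{m+1}n^{r-1}/\eps = n^{r-1}2^{O(\sqrt h)}$.

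Suppose then that~\eqref{dense} holds. Let $X = (X_1,\dots,X_r)$ be uniformly random in $E$, and write $X_{-a}$ for $X$ with its $a$-th coordinate omitted. For each $a \in [r]$, divide the points of $E$ on each line in direction $a$ into \emph{blocks} of $B^{m+1}$ consecutive points, leaving fewer than $B^{m+1}$ points over on each line. By~\eqref{dense}, the probability that $X$ is left over in direction $a$ is at most $\eps$.

Each block is a \emph{node} of level $0$. For $1 \le i \le m$, split each node of level $i-1$ into $B$ consecutive parts of equal size; these are its \emph{children}, and they are the nodes of level $i$. The \emph{span} of a node is the smallest interval containing the $a$-th coordinates of its points. Its \emph{width} is the difference between the ends of its span, and this lies between $1$ and $2^h$. Let $D_{a,i} \in [B]$ record which child is taken at level $i$ on the way down to $X$.

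Choose $i_1,\dots,i_r \in [m]$ uniformly, independently of each other and of $X$, and put $D_a = D_{a,i_a}$. Let $\Lambda$ be the width of the node of level $i_a-1$ containing $X$, and let $\lambda_1,\dots,\lambda_B$ be the widths of its children. Set $s = \lfloor \log \min_d \lambda_d\rfloor$, let $Z_{a,d}$ be the least multiple of $2^s$ in the span of the $d$-th child, and put
\[Z_a = (Z_{a,1},\dots,Z_{a,B}).\]
If $X$ is left over in direction $a$, we instead set $Z_a = \emptyset$ and $D_{a,i} = 1$ for all $i$. Observe that for each $\ell \in [t]$,
\begin{equation}\label{window}
D_a = 2\ell \quad\text{implies}\quad Z_{a,2\ell-1} < X_a < Z_{a,2\ell+1}.
\end{equation}

\begin{claim}\label{cheap}
For each $a \in [r]$, we have $H(Z_a \mid X_a) \le \eps m/r$.
\end{claim}
\begin{proof}
Put $s' = \lceil\log\Lambda\rceil$. It takes at most $2\log(h+2)$ bits to say whether $X$ is left over and, if not, to specify $s$ and $s'$. Each $Z_{a,d}$ is then a multiple of $2^s$ within distance $2^{s'}$ of $X_a$, and so has at most $2^{s'-s+2}$ possible values. Moreover,
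\[s'-s \le 2+\sum_{d=1}^B \log(\Lambda/\lambda_d).\]
Given $i_a$ and the node of level $i_a-1$, the point $X$ is equally likely to lie in each child. The expectation of the above sum is therefore $B$ times that of $\log(\Lambda/\lambda_{D_a})$. For fixed $X$, the values of $\log(\Lambda/\lambda_{D_a})$ over the $m$ choices of $i_a$ telescope to at most $h$. It follows that
\[H(Z_a \mid X_a) \le 2\log(h+2)+4B+B^2h/m,\]
which is at most $\eps m/r$ when $C_1$ is large.
\end{proof}

Write $Z = (Z_1,\dots,Z_r)$.

\begin{claim}\label{uniform}
For each $a \in [r]$, we have $H(D_a \mid X_{-a},Z) \ge (1-2\eps)\log B$.
\end{claim}
\begin{proof}
Let $Y$ record $X_{-a}$, together with either the block in direction $a$ containing $X$ or the fact that there is none. Let $Z' = (Z_b)_{b \ne a}$. Both $X_{-a}$ and $Z_a$ are determined by $Y$, $i_a$ and the $D_{a,i}$ with $i<i_a$, while $i_a$ is independent of $(X,Z')$. By the chain rule,
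\begin{align*}
mH(D_a \mid X_{-a},Z) &\ge \sum_{i=1}^m H(D_{a,i} \mid Y,D_{a,1},\dots,D_{a,i-1},Z')\\
&= H(D_{a,1},\dots,D_{a,m} \mid Y,Z')\\
&\ge H(D_{a,1},\dots,D_{a,m} \mid Y) - H(Z' \mid Y).
\end{align*}
The first term in the last line is at least $(1-\eps)m\log B$. The second is at most $\sum_{b \ne a}H(Z_b \mid X_b) \le \eps m$ by Claim~\ref{cheap}.
\end{proof}

Let $\GG_0$ be the support of $(X,Z)$. Given $\GG_q$, let $\GG_{q+1}$ consist of those $(x,z) \in \GG_0$ such that, for all $a \in [r]$ and $d \in [B]$,
\[\Prob\bigl(D_a = d \text{ and } (X,Z) \in \GG_q \bigm| X_{-a} = x_{-a},\, Z = z\bigr) > 0.\]
By induction, $\GG_0 \supset \GG_1 \supset \cdots$.

\begin{claim}
The set $\GG_{r+t}$ is non-empty.
\end{claim}
\begin{proof}
Let $\pi_q = \Prob((X,Z) \notin \GG_q)$, so that $\pi_0=0$. By compactness, there is a $\kappa = \kappa(B)>0$ such that any distribution on $[B]$ giving some value probability at most $1/(2B)$ has entropy at most $\log B-\kappa$.

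Suppose that $(x,z) \in \GG_0 \setminus \GG_{q+1}$. Then for some $a$, conditionally on $X_{-a} = x_{-a}$ and $Z=z$, either some value of $D_a$ has probability at most $1/(2B)$, or $(X,Z)$ lies outside $\GG_q$ with probability at least $1/(2B)$. By Claim~\ref{uniform} and Markov's inequality,
\[\pi_{q+1} \le r\left(\frac{2\eps\log B}{\kappa}+2B\pi_q\right).\]
Hence $\pi_{r+t}<1$ when $\eps$ is small enough.
\end{proof}

Fix $(x,z) \in \GG_{r+t}$. No $z_a$ is $\emptyset$, since $D_a=2$ has positive probability given $Z=z$. For each $a$, the open intervals $W_{a,\ell} = (z_{a,2\ell-1},z_{a,2\ell+1})$ with $\ell \in [t]$ are disjoint and in increasing order. By~\eqref{window}, whenever $(y,z) \in \GG_{q+1}$, we can move any one coordinate $y_a$ into any prescribed $W_{a,\ell}$, keeping the others fixed, so that the new point $y' \in E$ satisfies $(y',z) \in \GG_q$.

We embed $T$ with the $\ell$-th vertex of its $a$-th class in $W_{a,\ell}$. Starting from $x$, we embed the first edge using $r$ moves. Each later edge is obtained from an earlier one by replacing a single vertex with a new vertex of the same class, so one further move embeds it. No edge is more than $r+t$ moves from $x$, so all these moves are available. This gives the required copy of $T$.
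\end{proof}

\section{Exceptional forests}\label{sec:excep}
Call any subgraph of a tight tree a \emph{forest}. Theorem~\ref{treethm} applies to every ordered forest contained in an ordered tight tree of interval chromatic number $r$. For graphs, every forest of interval chromatic number two is contained in such a tree. For hypergraphs, the corresponding statement is false, and even the exponent can change.

\begin{proposition}
For every $r \ge 3$, some ordered $r$-uniform forest $F$ of interval chromatic number $r$ satisfies $\ex_<(n,F) = \Omega(n^{r-1/2})$.
\end{proposition}
\begin{proof}
For $r=3$, let $F$ have the four edges $a_ib_jc_{ij}$ with $i,j \in \{1,2\}$, where the $a_i$ come first, the $b_j$ next and the $c_{ij}$ last. Adding the edges $a_1a_2b_1$ and $a_1a_2b_2$ produces a tight tree, so $F$ is a forest. For $r>3$, add the same $r-3$ new vertices, placed last, to all these edges. Now repeat the construction in Proposition~\ref{treetight}, taking $G$ to have $\Omega(N^{3/2})$ edges and no cycle of length four~\cite{kst}. In a copy of $F$, the vertices $a_1,b_1,a_2,b_2$ would form such a cycle in $G$.
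\end{proof}

\section{Conclusion}\label{conc}
Theorem~\ref{cyclethm} determines the order of magnitude of $\ex_<(n,\BB_{2k})$ for every $k$, but the constant that our proof provides grows very rapidly with $k$. The constant in the Bondy--Simonovits theorem may be taken to be linear in $k$, and it would be good to know whether a polynomial suffices for bordered cycles.

Our argument controls the extreme vertices of the cycle that it finds, but says little about the order of the others. It therefore does not give the bound $O(n^{1+1/k})$ for any single ordered cycle of length $2k \ge 6$. We do not know whether such a bound holds even for a single ordered hexagon.

Finally, in view of Section~\ref{sec:excep}, it is natural to ask exactly which ordered $r$-uniform forests have extremal number at most $n^{r-1+o(1)}$, and in particular whether there are any beyond those covered by Theorem~\ref{treethm}.

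\end{document}
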